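\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[left=1in,right=1in]{geometry}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the general homogenization of nonlinear bending plates\\ and non-locality of $\Gamma$-closure}
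\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simultaneous homogenization and dimension reduction of nonlinearly elastic plates in the bending regime. The microstructure is arbitrary, provided that it is coarser than the square root of the thickness. We prove that the limit energy is the arithmetic mean of the bending energies of the constituents, except for deformations which bend in the direction of an atom of the H-measure of the coefficients. For stationary ergodic materials we identify the limit at every deformation. Two consequences for the $\Gamma$-closure of such mixtures follow. For prescribed volume fractions it contains exactly one continuous functional. It also contains limits which are not subadditive in the domain, so the locality known for linear plates, von K\'arm\'an plates and bending rods fails for bending plates.
\end{abstract}

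\section{Introduction and main results}

Consider a hyperelastic plate whose mid-surface is a bounded Lipschitz domain $\omega\subset\R^2$ and whose thickness $h_n$ tends to zero. We rescale it to $\Omega=\omega\times I$, $I=(-\frac12,\frac12)$. In the bending regime, the energy which a deformation $y\in H^1$ stores over a Lipschitz domain $A\subset\omega$ is
\begin{equation}\label{eq:energy}
\J_n(y,A)=\frac1{h_n^2}\int_{A\times I}W_n(x,\nabla_{h_n}y)\dd x\,,\qquad \nabla_h=(\nabla',\tfrac1h\pa_3)\,.
\end{equation}
The Borel functions $W_n:\Omega\times\R^{3\times3}\to[0,\infty]$ describe a sequence of composites. We assume that there are constants $0<\alpha\le\beta$, quadratic forms $Q_n(x,\cdot)$ and a nondecreasing function $\rho:[0,\infty)\to[0,\infty]$ with $\rho(0+)=0$, such that for all $n$, $x$, all matrices $F,G$ and all $R\in\SO$
\begin{equation}\label{eq:W}
\begin{gathered}
W_n(x,RF)=W_n(x,F)\ge\alpha\dist^2(F,\SO)\,,\\
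|W_n(x,\Id+G)-Q_n(x,G)|\le\rho(|G|)|G|^2\,,\qquad \alpha|\sym G|^2\le Q_n(x,G)\le\beta|\sym G|^2\,.
\end{gathered}
\end{equation}
The lower and upper $\Gamma$-limits are
\[
\K^-(u,A)=\inf\Big\{\liminf_{n\to\infty}\J_n(y_n,A)\ :\ y_n\to u\text{ in }L^2(A\times I,\R^3)\Big\}
\]
and $\K^+(u,A)$, defined in the same way with $\limsup$. By the work of Friesecke, James and M\"uller \cite{FJM02}, they are finite only on
\[
\Iso(A)=\{u\in H^2(A,\R^3)\ :\ \nabla u^T\nabla u=\Id\}\,.
\]
For such $u$ let $b=\pa_1u\wedge\pa_2u$ be the normal and $\II_u=\nabla u^T\nabla b$ the second fundamental form. Since $\det\II_u=0$, we can write $\II_u=\kappa_u\,\nu_u\otimes\nu_u$ with a measurable unit vector field $\nu_u$, the direction of bending.

For several related models there is a theory which needs no periodicity. Bukal and Vel\v ci\'c \cite{BV} showed that every sequence of linearly elastic composite plates has a subsequence whose limit, on all subdomains, is the integral of one quadratic density. They also proved \emph{locality of $\Gamma$-closure}: at almost every point this density is a limit of densities of periodic mixtures with the same volume fractions. This is the analogue for thin bodies of the local character of $G$-closure (see \cite{BB09}), and it applies equally to von K\'arm\'an plates \cite{Vel17} and bending rods \cite{MV16}.

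The bending plate is missing from this list; see the discussions in \cite{Vel15,MV14}. For materials with in-plane period $\eps$, the limit was derived in \cite{HNV14} for $\eps\lesssim h$ and in \cite{Vel15} for $\eps^2\ll h\ll\eps$. It has a quadratic density given by a linear cell problem. A stochastic counterpart of \cite{HNV14} is \cite{HPV18}. Neukamm and Olbermann \cite{NO15} homogenized the two-dimensional Kirchhoff functional with periodic coefficients. They discovered that the isometry constraint suppresses the correctors except on cylindrical parts of the surface. Cherdantsev and Cherednichenko \cite{CC15} obtained the same functional from three dimensions for $h\ll\eps^2$, for periodic materials independent of $x_3$. Both papers rest on two-scale convergence.

Here we treat all microstructures which are coarser than $\sqrt h$. They need not be periodic, they may involve any number of scales, and their dependence on $x_3$ is unrestricted.

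\begin{definition}\label{def:coarse}
A bounded sequence $(f_n)$ in $L^2(\Omega)$ or $L^2(\omega)$, extended by zero, is \emph{coarse} if
\[
\sup\big\{\|f_n(\cdot+z)-f_n\|_{L^2}\ :\ z\in\R^2,\ |z|\le\sqrt{h_n}\big\}\to0\,,
\]
where the translation acts on $x'=(x_1,x_2)$.
\end{definition}

A material of period $\eps_n$ is coarse if $h_n\ll\eps_n^2$. The \emph{bending form} at the point $x'$ is
\begin{equation}\label{eq:Qb}
Q^b_n(x',M)=\min_{B\in\R^{2\times2}_{\sym},\ d\in L^2(I,\R^3)}\int_IQ_n\big(x,\imath(B+x_3M)+d\otimes e_3\big)\dd x_3\,,\qquad M\in\R^{2\times2}_{\sym}\,,
\end{equation}
where $\imath$ is the natural inclusion of $\R^{2\times2}$ into $\R^{3\times3}$. On a subsequence, $Q_n^b\wsto\overline Q$ in $L^\infty(\omega)$, and $Z_n=Q_n^b-\overline Q$, extended by zero, generates an H-measure \cite{Tar90,Ger91}. We need only its trace. This is a measurable family $(\mu_{x'})_{x'\in\omega}$ of uniformly bounded measures on $S^1$ such that
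\begin{equation}\label{eq:H}
|\mathcal TZ_n|^2\wto\int_{S^1}|p|^2\dd\mu_{x'}\quad\text{weakly in }L^2(\omega)
\end{equation}
for every Fourier multiplier $\mathcal T$ whose symbol is smooth and equals $p(\xi/|\xi|)$ for large $|\xi|$. Quadratic forms are measured here in the Hilbert--Schmidt norm. Put
\[
\overline\J(u)=\int_\omega\overline Q(x',\II_u)\dd x'\,.
\]

\begin{theorem}\label{thm:1}
Let $(Q_n)$ be coarse, let $Q_n^b\wsto\overline Q$ and let \eqref{eq:H} hold. Then for every $u\in\Iso(\omega)$
\begin{equation}\label{eq:main}
\overline\J(u)-\frac{12}\alpha\int_\omega\mu_{x'}(\{\pm\nu_u(x')\})\,|\II_u|^2\dd x'\ \le\ \K^-(u,\omega)\ \le\ \K^+(u,\omega)\ \le\ \overline\J(u)\,.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item If $\mu_{x'}$ has no atoms for a.e.~$x'$, then $\J_n(\cdot,\omega)$ $\Gamma$-converges to $\overline\J$.
\item If $\omega$ is convex then, whatever $\mu$ is, $\K^\pm(\cdot,\omega)=\overline\J$ on a dense $G_\delta$ subset of $\Iso(\omega)$ with the strong $H^2$-topology.
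\end{enumerate}
\end{theorem}

Thus a generic deformation sees only the weak limit of the bending forms, and no cell problem has to be solved. For stationary materials we also find the energy of the exceptional deformations. Let $(T_z)_{z\in\R^2}$ be a measurable, measure preserving and ergodic action on a probability space $(\mathcal X,\mathbb P)$ with separable $L^2$. Let $W(\varpi,x_3,F)$, $\varpi\in\mathcal X$, be measurable and satisfy \eqref{eq:W}, and let $Q^b(\varpi,\cdot)$ be its bending form. For $\nu\in S^1$ denote by $\mathcal F_\nu$ the $\sigma$-algebra of events invariant under the translations orthogonal to $\nu$, and set
\begin{equation}\label{eq:q}
\hat c_\nu=\E\big[Q^b(\cdot,\nu\otimes\nu)\,\big|\,\mathcal F_\nu\big]\,,\qquad q(\nu)=\E\big[\hat c_\nu^{-1}\big]^{-1}.
\end{equation}

\begin{theorem}\label{thm:2}
Let $\omega$ be simply connected, $\eps_n\to0$, $h_n/\eps_n^2\to0$ and $W_n(x,F)=W(T_{x'/\eps_n}\varpi,x_3,F)$. Then almost surely
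\[
\K^-(u,\omega)=\K^+(u,\omega)=\int_\omega q(\nu_u)|\II_u|^2\dd x'\qquad\text{for all }u\in\Iso(\omega)\,.
\]
We have $q(\nu)=\E[Q^b(\cdot,\nu\otimes\nu)]$ for all but countably many $\nu$, and for all $\nu$ if the action is mixing.
\end{theorem}

\begin{remark}
For periodic materials $\mathcal X$ is the torus, and the statement holds for every $\varpi$. If in addition $W$ is independent of $x_3$ and $\omega$ is convex, it is the result of \cite{CC15}, with the density of \cite{NO15}. Our proof does not use that result. By \cite{Vel15}, the theorem is false for $\eps_n^2\ll h_n\ll\eps_n$, so the exponent $\frac12$ in Definition~\ref{def:coarse} is optimal.
\end{remark}

Our second topic is the $\Gamma$-closure. Take $N$ homogeneous materials $W^1,\dots,W^N$ which satisfy \eqref{eq:W} and have bending forms $Q^{b,1},\dots,Q^{b,N}$. A \emph{sequence of mixtures} is a sequence $\chi_n\in L^\infty(\omega,\{0,1\}^N)$ with $\sum_i\chi_{n,i}=1$. It defines $W_n=\sum_i\chi_{n,i}W^i$. The continuous limits of coarse mixtures, which include all classical Kirchhoff models among them, are completely described by the next theorem.

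\begin{theorem}\label{thm:3}
Let $\omega$ be convex, let $\theta\in L^\infty(\omega,[0,1]^N)$ satisfy $\sum_i\theta_i=1$, and let $\J:\Iso(\omega)\to\R$ be continuous in the strong $H^2$-topology. Then (i) and (ii) are equivalent:
\begin{enumerate}[(i)]
\item $\J$ is the $\Gamma$-limit for a coarse sequence of mixtures with $\chi_n\wsto\theta$;
\item $\J(u)=\int_\omega\sum_{i=1}^N\theta_i\,Q^{b,i}(\II_u)\dd x'$ for all $u\in\Iso(\omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:main}, the functional in (ii) bounds from above all limits of coarse mixtures with volume fractions $\theta$. In this class a single microstructure is therefore the stiffest for all deformations at once. The proof shows that concentric circular layers have this property.
\end{remark}

The last theorem shows that \eqref{eq:main} cannot be improved to a local formula for general sequences. Take two isotropic materials with different bending moduli $a_i=Q^{b,i}(\nu\otimes\nu)$, $i=1,2$. Let $a_H<a_A$ be the harmonic and the arithmetic mean of $a_1$ and $a_2$. Let $\chi$ be the $1$-periodic extension of $\one_{[0,1/2)}$ from $[0,1)$, and let $u_0(x')=(\sin x_1,x_2,\cos x_1)$.

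\begin{theorem}\label{thm:4}
Let $\omega=(0,1)^2$, $N\ge2$ and $\omega_j=(0,1)\times(\frac{j-1}N,\frac jN)$ for $j=1,\dots,N$. Let $\eps_n\to0$ be any sequence with $h_n/\eps_n^2\to0$. There is a sequence $\delta_n\to0$ with the following property. If the first material has the characteristic function
\begin{equation}\label{eq:tilt}
\chi\big((x_1\cos j\delta_n+x_2\sin j\delta_n)/\eps_n\big)\quad\text{on }\omega_j\,,
\end{equation}
then $\K^\pm(u_0,A)=a_H|A|$ for every Lipschitz domain $A$ contained in one of the strips $\omega_j$, whereas
\[
\K^-(u_0,\omega)\ge a_A-\frac{a_A-a_H}N>a_H\,.
\]
Consequently, on no subsequence is the $\Gamma$-limit subadditive in the domain, or given on all subdomains by one energy density.
\end{theorem}

The main difficulty is the lower bound. Deformations of bounded energy are not developable and have no rulings. We show that, after smoothing at a well chosen scale, their curvatures are close to Hessians with small determinant (Lemma~\ref{lem:red}). The key step, Lemma~\ref{lem:key}, replaces the rulings by the contact set of a convex envelope. This set carries the whole macroscopic curvature, and on it the curvature oscillates in one direction only. The use of the contact set goes back to Aleksandrov. Our argument was suggested by \v Sver\'ak's quasiconvex functions \cite{Sve92} and by Kirchheim's perturbation of degenerate Hessians \cite{Kir01}. For the upper bound, the coupling of stretching and bending is relaxed by Yoshimura patterns of size $\sqrt h$, in the spirit of \cite{HLP06}.

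Section~\ref{sec:2} contains the preparations. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:3}, and Theorems~\ref{thm:3} and~\ref{thm:4} in Section~\ref{sec:4}. Quoted results and the Yoshimura construction are placed in the appendix.

\section{General framework}\label{sec:2}

\subsection{Notation}
We often write $h$ for $h_n$, and we do not relabel subsequences. For $\nu\in S^1$ we put $\nu^\perp=(-\nu_2,\nu_1)$. The first two columns of $F\in\R^{3\times3}$ form the matrix $F'$. The bilinear form of $Q_n^b$ is written $Q^b_n(M,\tilde M)$, and $x'$ is often omitted. We set
\[
c_n(x',\nu)=Q_n^b(x',\nu\otimes\nu)\,,\qquad\text{and note that}\quad\tfrac\alpha{12}|M|^2\le Q^b_n(M)\le\tfrac\beta{12}|M|^2\,.
\]
By $(f)_t$ we denote convolution in $x'$ with a standard radial mollifier supported in the disc $B(0,t)$. The radial projection of matrices onto $\{|M|\le\lambda\}$ is $\pi_\lambda$. From now on $(Q_n)$ is always coarse.

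\subsection{Coarse sequences and optimal strains}
If $(f_n)$ is coarse, the triangle inequality provides numbers $\ell_n$ with
\begin{equation}\label{eq:ell}
\ell_n\to0\,,\qquad\ell_n/\sqrt{h_n}\to\infty\,,\qquad\sup_{|z|\le\ell_n}\|f_n(\cdot+z)-f_n\|_{L^2}\to0\,.
\end{equation}
Strongly convergent sequences are coarse. The product of two coarse sequences is coarse if one is uniformly bounded and the other has equi-integrable squares.

Denote the minimizers in \eqref{eq:Qb}, which are linear in $M$, by $B_n(x')[M]$ and $d_n(x)[M]$. Write $Q_n(x,G)=\mathbb C_n(x)\sym G:\sym G$ with $\mathbb C_n$ self-adjoint on symmetric matrices. The optimal strain and stress are
\[
G_n^*[M]=\imath(B_n[M]+x_3M)+\sym(d_n[M]\otimes e_3)\,,\qquad S_n[M]=\mathbb C_nG_n^*[M]\,.
\]

\begin{lemma}\label{lem:opt}
The linear maps $B_n$, $d_n$ and $S_n$ are uniformly bounded and coarse, and
\begin{equation}\label{eq:EL}
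S_n[M]e_3=0\,,\qquad\int_IS_n[M]\dd x_3=0\,,\qquad\int_Ix_3S_n[M]:\imath(\tilde M)\dd x_3=Q^b_n(M,\tilde M)\,.
\end{equation}
\end{lemma}
\begin{proof}
The identities follow from the Euler--Lagrange equations. Comparison with $B=0$, $d=0$ bounds $B_n$. Since $d_n$ minimizes the integrand pointwise, it is bounded as well. Let $G$ and $\tilde G$ be the optimal strains for the same $M$ at two points of $\omega$ with tensors $\mathbb C$ and $\tilde{\mathbb C}$. Then
\[
\int_I\tilde{\mathbb C}(G-\tilde G):(G-\tilde G)\dd x_3=\int_I(\tilde{\mathbb C}-\mathbb C)G:(G-\tilde G)\dd x_3\,.
\]
Hence $\|G-\tilde G\|_{L^2(I)}\le C|M|\|\mathbb C-\tilde{\mathbb C}\|_{L^2(I)}$, which gives coarseness.
\end{proof}

\subsection{Isometric immersions}
Every $u\in\Iso(\omega)$ satisfies $\pa_i\pa_ju=-(\II_u)_{ij}b$ and $\curl\II_u=0$, the curl being taken row by row. For $\nu\in S^1$ let $\kappa_u^\nu=\kappa_u\one_{\{\nu_u=\pm\nu\}}$.

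\begin{lemma}\label{lem:iso}
Let $u\in\Iso(\omega)$.
\begin{enumerate}[(a)]
\item For every $\nu\in S^1$ we have $\pa_{\nu^\perp}\kappa_u^\nu=0$ in distributions.
\item $x'\cdot\nu_u^\perp(x')\ne0$ a.e.~on $\{\II_u\ne0\}$.
\item Let $\omega$ be simply connected, and let $M_n\wto\II_u$ in $L^2(\omega,\R^{2\times2}_{\sym})$ with $\curl M_n=0$ and $\det M_n=0$. Then there are $u_n\in\Iso(\omega)$ with $\II_{u_n}=M_n$ and $u_n\wto u$ in $H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims (a) and (b) are local. We work in a small disc, take $Z$ and $\tau$ from Theorem~\ref{app:dev}, and extend $\tau$ to a Lipschitz field on the disc. The Lipschitz functions $\gamma_k=(1-k|\tau\cdot\nu|)_+$ are constant on the chords which cover $Z$. Thus $\nabla\gamma_k\cdot\tau=0$ a.e.~on $Z$, and the product rule gives $\curl(\gamma_k\II_u)=0$. Letting $k\to\infty$ we get $\curl(\kappa_u^\nu\,\nu\otimes\nu)=0$, which is (a). The gradient of the Lipschitz function $x'\cdot\tau(x')$ vanishes a.e.~on its zero set. On $Z$ its derivative in the direction $\tau$ equals $1$. This proves (b).

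For (c) put $m_i=(M_ne_i,0)\in\R^3$ and $\Gamma_i=m_i\otimes e_3-e_3\otimes m_i$. The assumptions on $M_n$ are the compatibility conditions of Theorem~\ref{app:pfaff}, so $\pa_iR=R\Gamma_i$ has a solution with values in $\SO$. As $M_n$ is symmetric, $R'$ is a gradient $\nabla u_n$, and $\II_{u_n}=M_n$. Compose $u_n$ with the rigid motion which minimizes $\|u_n-u\|_{L^2}$. Every weak limit point in $H^2$ has the second fundamental form $\II_u$, and so differs from $u$ by a rigid motion. By minimality it equals $u$.
\end{proof}

\section{Convergence of functionals and proofs of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:3}

\subsection{Compactness}
We first replace the deformations by surfaces whose Gauss curvature tends to zero strongly.

\begin{lemma}\label{lem:red}
Let $y_n\to u$ in $L^2(\Omega,\R^3)$, and let $\J_n(y_n,\omega)$ have a finite limit. Let $A$ be a smooth domain with $\bar A\subset\omega$. On a subsequence there are $z_n\wto u$ in $H^2(A,\R^3)$ with $|\nabla^2z_n|^2$ equi-integrable, such that the matrices $k_n=(-b\cdot\pa_i\pa_jz_n)_{ij}$ satisfy
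\begin{gather}
\pa_i\pa_jz_n+(k_n)_{ij}b\to0\ \text{ in }L^2(A)\,,\qquad\det k_n\to0\ \text{ in }L^1(A)\,,\label{eq:red1}\\
\limsup_{n\to\infty}\int_AQ^b_n(k_n)\dd x'\le\lim_{n\to\infty}\J_n(y_n,\omega)\,.\label{eq:red2}
\end{gather}
\end{lemma}
\begin{proof}
Take $R_n$ and $\tilde R_n$ from Theorem~\ref{app:fjm}, so that $R_n\to R=(\nabla u|b)$ in $L^2$. Let $\bar y_n=\int_Iy_n\dd x_3$. In Steps 1 and 2 the estimates hold on every compact subset of $\omega$ for large $n$.

\emph{Step 1 (Choice of the scale).} For small $t\ge\sqrt h$ we have, in $L^2$,
\begin{equation}\label{eq:moll}
\begin{gathered}
\nabla(R_n)_t=(\nabla\tilde R_n)_t+O(h/t)\,,\qquad\nabla^2(\bar y_n)_t=(\nabla\tilde R_n')_t+O(h/t)\,,\\
\|\nabla^2(R_n)_t\|_{L^2}+\|\nabla^3(\bar y_n)_t\|_{L^2}\le C/t\,.
\end{gathered}
\end{equation}
The matrix $\Id-(R_n)_t^T(R_n)_t=(R_n^TR_n)_t-(R_n)_t^T(R_n)_t$ is a covariance. Its $L^1$-norm is therefore at most $C\sup_{|z|\le2t}\|R_n(\cdot+z)-R_n\|_{L^2}^2\le Ct^2$. Since $\nabla(\bar y_n)_t=(R_n')_t+O(h)$ in $L^2$ and $h\le t^2$, we get
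\begin{equation}\label{eq:metric}
\|(R_n)_t^T(R_n)_t-\Id\|_{L^1}+\|\nabla(\bar y_n)_t^T\nabla(\bar y_n)_t-\Id\|_{L^1}\le Ct^2\,.
\end{equation}

Let $\ell_n$ satisfy \eqref{eq:ell} for the sequence $(S_n)$, and choose integers $N=N_n\to\infty$ with $N^{3N}\sqrt h\le\ell_n$. Extend $\nabla\tilde R_n$ by zero. One of the $N$ disjoint annuli
\[
\{\xi\ :\ N^{-3i-3}<\sqrt h\,|\xi|\le N^{-3i}\}\,,\qquad0\le i<N\,,
\]
carries at most $C/N$ of the squared $L^2$-norm of its Fourier transform. For this $i$ put $s=N^{3i+1}\sqrt h$ and $t=Ns$, so that $\sqrt h\ll s\ll t\le\ell_n$. Outside the annulus either $s|\xi|>N$ or $t|\xi|\le1/N$. There the symbols of the two mollifiers differ by $O(1/N)$. By Plancherel's theorem,
\begin{equation}\label{eq:gap}
\|(\nabla\tilde R_n)_s-(\nabla\tilde R_n)_t\|_{L^2}\to0\,.
\end{equation}
For the moment let $z_n=(\bar y_n)_t$, define $k_n$ accordingly, and put $F_n=(R_n)_t$.

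\emph{Step 2 (Curvature).} For smooth $z$ with metric $g=\nabla z^T\nabla z$ we have
\[
\mathcal G(z):=\pa_{11}z\cdot\pa_{22}z-|\pa_{12}z|^2=\pa_{12}g_{12}-\tfrac12(\pa_{22}g_{11}+\pa_{11}g_{22})\,.
\]
Let $r=\sqrt{st}$. By \eqref{eq:metric}, $\|(\mathcal G((\bar y_n)_s))_r\|_{L^1}\le Cs^2/r^2\to0$. By \eqref{eq:moll} and \eqref{eq:gap}, $\mathcal G((\bar y_n)_s)-\mathcal G(z_n)\to0$ in $L^1$. By \eqref{eq:moll} again, $\|\mathcal G(z_n)-(\mathcal G(z_n))_r\|_{L^1}\le Cr/t\to0$. Together these give $\mathcal G(z_n)\to0$ in $L^1$.

Interpolating between $\|F_n^TF_n-\Id\|_{L^1}\le Ct^2$ and $\|\nabla^2(F_n^TF_n)\|_{L^1}\le C/t$ we find $\|\nabla(F_n^TF_n)\|_{L^1}\le C\sqrt t$. Since $F_n\to R$ in $L^2$, it follows that $\sym(R^T\pa_jF_n)\to0$ in $L^1$. Recall that $\pa_jF_ne_i-\pa_i\pa_jz_n\to0$ in $L^2$ for $i,j\in\{1,2\}$. Hence $\pa_lu\cdot\pa_i\pa_jz_n$ is asymptotically antisymmetric in $(l,i)$. It is symmetric in $(i,j)$, so it tends to zero. Using also the entries $(i,3)$, we obtain
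\begin{equation}\label{eq:tang}
\pa_i\pa_jz_n+(k_n)_{ij}b\to0\,,\qquad\nabla u^T\nabla(F_ne_3)-k_n\to0\qquad\text{in }L^1.
\end{equation}
In particular $\det k_n-\mathcal G(z_n)\to0$ in measure. Thus \eqref{eq:red1} holds in measure.

\emph{Step 3 (Energy).} The strains $G_n=(R_n^T\nabla_hy_n-\Id)/h$ are bounded in $L^2$. Therefore $\hat G_n=G_n\one_{\{|G_n|\le h^{-1/2}\}}$ satisfies $\hat G_n-G_n\to0$ in $L^1$. Fix $\lambda$ and put $M_n=\one_A\pi_\lambda k_n$. By \eqref{eq:W} and convexity of $Q_n$,
\begin{equation}\label{eq:dual}
\J_n(y_n,\omega)\ge\int_\Omega Q_n(x,\hat G_n)\dd x-o(1)\ge2\int_\Omega S_n[M_n]:G_n\dd x-\int_AQ^b_n(M_n)\dd x'-o(1)\,.
\end{equation}
Integrating $\pa_3y_n$ in $x_3$ we get $y_n=\bar y_n+hx_3\tilde R_ne_3+h^2p_n$ with $(p_n)$ bounded in $L^2$. Consequently
\begin{equation}\label{eq:strain}
(R_nG_n)'=\frac{\nabla\bar y_n-R_n'}h+x_3\nabla(\tilde R_ne_3)+h\nabla'p_n\,.
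\end{equation}
The fields $Y_n=(R\,S_n[M_n])'$ are uniformly bounded and have zero mean in $x_3$. They satisfy $\|(Y_n)_s-Y_n\|_{L^2}\to0$. Indeed, $s\le\ell_n$, $s\|\nabla^3z_n\|_{L^2}\to0$, and $R$ and $\one_A$ do not depend on $n$. Since $S_n[M_n]e_3=0$ and $R_n\to R$,
\[
\int_\Omega S_n[M_n]:G_n\dd x=\int_\Omega Y_n:(R_nG_n)'\dd x+o(1)=\int_\Omega Y_n:\big((R_nG_n)'\big)_s\dd x+o(1)\,.
\]
We insert \eqref{eq:strain}. The first term is independent of $x_3$ and contributes nothing. The last one contributes $O(h/s)$. By \eqref{eq:moll}, \eqref{eq:gap}, \eqref{eq:tang} and \eqref{eq:EL}, the middle one contributes $\int_AQ_n^b(M_n,k_n)\dd x'+o(1)$. As $Q^b_n(M_n,k_n)\ge Q^b_n(M_n)$, inequality \eqref{eq:dual} becomes
\begin{equation}\label{eq:trunc}
\J_n(y_n,\omega)\ge\int_AQ^b_n(\pi_\lambda k_n)\dd x'-o(1)\qquad\text{for every }\lambda\,.
\end{equation}

Finally we change $z_n$ on a set of vanishing measure, by Lemma~\ref{app:equi}, so that $|\nabla^2z_n|^2$ becomes equi-integrable. This preserves \eqref{eq:trunc} and convergence in measure. Vitali's theorem gives \eqref{eq:red1}, and letting $\lambda\to\infty$ gives \eqref{eq:red2}.
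\end{proof}

\subsection{Lower bound}
\begin{definition}
We call $\varphi=(\varphi_n)$ a \emph{test sequence} if $\varphi_n\wto0$ in $W^{1,4}(\omega)$ and if for every $\nu\in S^1$ the following weak limit in $L^2(\omega)$ exists:
\[
\frac{(1+\pa_{\nu^\perp}\varphi_n)^2}{c_n(\cdot,\nu)}\wto m_\varphi(\cdot,\nu)\,.
\]
\end{definition}
The left-hand side is Lipschitz in $\nu$ with constant $C(1+|\nabla\varphi_n|^2)$. Hence every weakly null sequence in $W^{1,4}$ has a subsequence which is a test sequence. If $\gamma_\varphi$ is a weak limit point of $|\nabla\varphi_n|^2$ in $L^2$, we choose $m_\varphi$ so that for a.e.~$x'$ and all $\nu,\tilde\nu$
\begin{equation}\label{eq:mlip}
|m_\varphi(x',\nu)-m_\varphi(x',\tilde\nu)|\le C(1+\gamma_\varphi(x'))|\nu-\tilde\nu|\,.
\end{equation}
Observe that $\pa_\nu\varphi_n$ does not enter $m_\varphi(\cdot,\nu)$. That it may be left out is the content of the next lemma, and it is what distinguishes the bending plate from the linear one.

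\begin{lemma}\label{lem:key}
Let $A\subset\omega$ be open and $v_n\wto v$ in $H^2(A)$, where $\nabla^2v=\kappa\,\nu\otimes\nu$ with measurable $\kappa$ and $\nu$, $|\nu|=1$. Assume that $\det\nabla^2v_n\to0$ strongly and $Q^b_n(\nabla^2v_n)\wto e$ weakly in $L^1(A)$. Then every test sequence satisfies
\[
e(x')\,m_\varphi(x',\nu(x'))\ge\kappa(x')^2\qquad\text{for a.e.~}x'\in A\,.
\]
\end{lemma}
\begin{proof}
\emph{Step 1 (Lipschitz test sequences).} Lipschitz truncation \cite[Section 6.6]{EG} gives $\varphi_n^\lambda$ with $|\nabla\varphi_n^\lambda|\le C\lambda$ and $|\{\varphi_n^\lambda\ne\varphi_n\}|\le C\lambda^{-4}$. Cutting its values at $\pm\|\varphi_n\|_{L^\infty}$, we also have $\varphi_n^\lambda\to0$ uniformly. By H\"older's inequality, $\|\nabla\varphi_n^\lambda-\nabla\varphi_n\|_{L^2}\le C/\lambda$. On a subsequence $\varphi^\lambda$ is a test sequence, and $\sup_\nu|m_{\varphi^\lambda}-m_\varphi|$ is bounded by a weak limit of
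\[
C(1+|\nabla\varphi_n|+|\nabla\varphi_n^\lambda|)\,|\nabla\varphi_n^\lambda-\nabla\varphi_n|\,.
\]
Its $L^1$-norm is thus at most $C/\lambda$. It suffices therefore to treat uniformly Lipschitz $\varphi_n$, and by mollification we may assume them smooth.

\emph{Step 2 (Blow-up).} Let $x_0'$ be a Lebesgue point of $\nabla^2v$ in the $L^2$ sense, of $e$, and of $m_\varphi(\cdot,\tilde\nu)$ for all $\tilde\nu$. By \eqref{eq:mlip}, almost every point has these properties. We may assume that $\kappa_0=\kappa(x_0')\ne0$ and, after a rotation, that $\nu(x_0')=e_1$. Put $m_0=m_\varphi(x_0',e_1)$. Let $D$ be the unit disc, let $r_j\to0$ and set
\[
V_j(\xi)=\frac{v_{n_j}(x_0'+r_j\xi)-l_j(\xi)}{\kappa_0r_j^2}\,,\qquad\Phi_j(\xi)=\frac{\varphi_{n_j}(x_0'+r_j\xi)}{r_j}\,,\qquad q_j(\xi,\cdot)=Q^b_{n_j}(x_0'+r_j\xi,\cdot)\,.
\]
Write $\sigma_j=(1+\pa_2\Phi_j,-\pa_1\Phi_j)$ and $\tilde c_j=q_j(e_1\otimes e_1)$. For suitable affine functions $l_j$ and large enough $n_j$, we have $V_j\to\frac12\xi_1^2$ and $\Phi_j\to0$ uniformly on $\bar D$, and
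\begin{equation}\label{eq:blow}
\int_D|\det\nabla^2V_j|\to0\,,\qquad\fint_Dq_j(\nabla^2V_j)\to\frac{e(x_0')}{\kappa_0^2}\,,\qquad\fint_D\frac{\sigma_{j,1}^2}{\tilde c_j}\to m_0\,.
\end{equation}
By density in $H^2(D)$ we may take $V_j\in C^\infty(\bar D)$. The fields $\sigma_j$ are smooth, divergence free and uniformly bounded, and $\sigma_j\wsto e_1$.

\emph{Step 3 (The contact set).} Fix $\delta,r\in(0,1)$ and put $D_r=B(0,r)$. Let $w_j$ be the convex envelope on $\bar D$ of
\[
f_j=V_j+\tfrac\delta2\xi_2^2\,,\qquad\text{and let}\quad\Sigma_j=\{\xi\in D_r\ :\ w_j(\xi)=f_j(\xi)\}\,.
\]
Both $f_j$ and $w_j$ converge uniformly to the convex function $f=\frac12(\xi_1^2+\delta\xi_2^2)$. Hence $\nabla w_j\to\nabla f$ in $L^1(D_r)$, and the positive semidefinite measures $\nabla^2w_j$ satisfy
\begin{equation}\label{eq:mass}
\pa_{11}w_j(D_r)\to|D_r|\,,\qquad\pa_{22}w_j(D_r)\to\delta|D_r|\,.
\end{equation}
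By Aleksandrov's theorem \cite[Section 6.4]{EG}, the absolutely continuous part of $\nabla^2w_j$ equals $\nabla^2f_j$ a.e.~on $\Sigma_j$. Thus on $D_r$
\[
\nabla^2w_j=\one_{\Sigma_j}\nabla^2f_j\dd\xi+\Lambda_j\,,
\]
and both summands are positive semidefinite.

Let $r'<r$. Since $f$ is uniformly convex, for large $j$ and all $p\in\nabla f(D_{r'})$ the function $f_j-p\cdot\xi$ attains its minimum over $\bar D$ in $D_r$. The minimum point lies in $\Sigma_j$, and $\nabla f_j=p$ there. So $\nabla f_j(\Sigma_j)\supset\nabla f(D_{r'})$, and the area formula yields
\[
\delta|D_{r'}|\le\int_{\Sigma_j}\det\nabla^2f_j=\int_{\Sigma_j}\big(\det\nabla^2V_j+\delta\,\pa_{11}V_j\big)\,.
\]
By \eqref{eq:blow}, $\liminf_j\int_{\Sigma_j}\pa_{11}V_j\ge|D_r|$. Comparison with \eqref{eq:mass} shows that $\Lambda_{j,11}(D_r)\to0$. Applying the Cauchy--Schwarz inequality to the off-diagonal entries of the two summands, and using \eqref{eq:mass} again, we conclude that
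\begin{equation}\label{eq:contact}
|\Lambda_je_1|(D_r)\to0\,,\qquad\limsup_{j\to\infty}\int_{\Sigma_j}\big(|\pa_{12}V_j|+|\pa_{22}V_j|\big)\le C\sqrt\delta\,.
\end{equation}

\emph{Step 4 (Duality).} Let $\zeta\in C_c^\infty(D_r,[0,1])$. As $\sigma_j$ is divergence free,
\[
\int\zeta\,\sigma_j\cdot\mathrm d(\nabla\pa_1w_j)=-\int\pa_1w_j\ \sigma_j\cdot\nabla\zeta\ \to\ -\int\xi_1\pa_1\zeta=\int\zeta\,.
\]
In view of \eqref{eq:contact}, this gives
\[
\liminf_{j\to\infty}\int_{\Sigma_j}\zeta\,\sigma_{j,1}\,\pa_{11}V_j\ge\int\zeta-C\sqrt\delta\,.
\]
Let $t>0$. The convex function $q_j$ lies above its tangent at the uniformly bounded matrix $t\sigma_{j,1}\tilde c_j^{-1}e_1\otimes e_1$, so
\[
q_j(\nabla^2V_j)\ge2t\sigma_{j,1}\pa_{11}V_j-t^2\frac{\sigma_{j,1}^2}{\tilde c_j}-Ct\big(|\pa_{12}V_j|+|\pa_{22}V_j|\big)\,.
\]
We multiply by $\zeta\one_{\Sigma_j}\le1$, integrate and use \eqref{eq:blow}:
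\[
|D|\frac{e(x_0')}{\kappa_0^2}\ge2t\int\zeta-t^2|D|m_0-Ct\sqrt\delta\,.
\]
Let $\delta\to0$, $\zeta\uparrow\one_{D_r}$ and $r\uparrow1$. Then $e(x_0')/\kappa_0^2\ge2t-t^2m_0$ for all $t>0$. Hence $m_0>0$, and $t=1/m_0$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:lb}
For every countable family $\mathcal D$ of test sequences and every $u\in\Iso(\omega)$,
\[
\K^-(u,\omega)\ge\int_\omega\frac{|\II_u|^2}{\inf_{\varphi\in\mathcal D}m_\varphi(x',\nu_u(x'))}\dd x'\,.
\]
\end{proposition}
\begin{proof}
Let $y_n\to u$ and pass to a subsequence which realizes the lower limit of the energies, assumed finite. Take $A$, $z_n$ and $k_n$ as in Lemma~\ref{lem:red}. By equi-integrability we may assume $Q^b_n(k_n)\wto e$ in $L^1(A)$. For $l\in\{1,2,3\}$ let $v_n=-z_n\cdot e_l$. By \eqref{eq:red1}, $\nabla^2v_n-b_lk_n\to0$ in $L^2$. Hence $\det\nabla^2v_n\to0$ and $Q^b_n(\nabla^2v_n)\wto b_l^2e$ in $L^1$, and $\nabla^2v_n\wto b_l\II_u$. Lemma~\ref{lem:key} gives $b_l^2\,e\,m_\varphi(\cdot,\nu_u)\ge b_l^2|\II_u|^2$ a.e., for all $\varphi\in\mathcal D$. We sum over $l$, use \eqref{eq:red2} and let $A$ exhaust $\omega$.
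\end{proof}

\subsection{Construction of the recovery sequence}
If the material depends on $x_3$, the optimal membrane strain $B_n[\II]$ oscillates and satisfies no compatibility condition. We produce it by compressing the plate uniformly and letting wrinkles restore a prescribed part of the length. The strain of a wrinkle $(U,w):\R^2\to\R^2\times\R$ on a surface of curvature $M$ is
\begin{equation}\label{eq:EM}
\mathcal E_M(U,w)=\sym\nabla U+wM+\tfrac12\nabla w\otimes\nabla w\,.
\end{equation}

\begin{proposition}\label{prop:ub}
Let $u_n\in\Iso(\omega)$ and $u_n\wto u$ in $H^2$. Assume that $M_n=\II_{u_n}$ is coarse and $|M_n|^2$ is equi-integrable. Then
\[
\K^+(u,\omega)\le\limsup_{n\to\infty}\int_\omega Q^b_n(M_n)\dd x'\,.
\]
\end{proposition}
\begin{proof}
\emph{Step 1 (Smoothing).} Since $\omega$ is Lipschitz, there is $X\in C_c^\infty(\R^2,\R^2)$ such that $\Psi(x')=x'+hX(x')$ satisfies $B(\Psi(x'),h)\subset\omega$ for all $x'\in\omega$ and small $h$. Let $b_n$ be the normal of $u_n$ and $R_n=(\nabla u_n|b_n)$. Then $(R_n)$ converges in $L^2$, so $(\nabla R_n)$ is coarse, and its squares are equi-integrable. Put
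\[
\tilde u_n=(u_n)_h\circ\Psi\,,\qquad F_n=(R_n)_h\circ\Psi\,,\qquad\text{so that}\quad\nabla\tilde u_n=F_n'(\Id+h\nabla X)\,.
\]
By coarseness, $F_n-R_n$, $\nabla F_n-\nabla R_n$ and $h\nabla^2F_n$ tend to zero in $L^2$. By Poincar\'e's inequality,
\[
\dist^2(F_n,\SO)+|F_n^TF_n-\Id|+h^2|\nabla F_n|^2+h^4|\nabla^2F_n|^2\le C\int_{B(\Psi(x'),h)}|\nabla R_n|^2\,.
\]
The right-hand side tends to zero uniformly, and its integral over $\omega$ is $O(h^2)$. In particular $\|F_n^TF_n-\Id\|_{L^2}=o(h)$.

\emph{Step 2 (Wrinkles).} Fix $\eta\in(0,1)$ and a large $\lambda\ge1$. Let $K=C_0\lambda$ and
\[
P_n=B_n[M_n]+K\Id-\sym\nabla X\,,
\]
where $C_0$ is chosen independently of $\lambda$ so that $\Id\le P_n\le2K\Id$ on $\{|M_n|\le\lambda\}$. Apply Lemma~\ref{app:wrinkle} to $\eta$ and to the compact set of pairs $(M,P)$ with $\det M=0$, $|M|\le\lambda$ and $\Id\le P\le2K\Id$. It gives a number $L$ and a finite family of wrinkles.

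Consider those squares $S$ of a grid of size $2L\sqrt h$ which lie in $\omega$. By coarseness we can choose points $x_S\in S$ with $\det M_n(x_S)=0$ such that
\[
\sum_S\int_S|M_n-M_n(x_S)|^2+|P_n-P_n(x_S)|^2\dd x'\to0\,.
\]
If $|M_n(x_S)|\le\lambda$, let $(U_n,w_n)$ on $S$ be the wrinkle for $(M_n(x_S),P_n(x_S))$, evaluated at $\xi=(x'-\text{centre of }S)/\sqrt h$. Elsewhere let it vanish. The squares with $|M_n(x_S)|>\lambda$ have total measure at most $C\lambda^{-2}$, and on them $|P_n|\le C(|M_n|+|M_n(x_S)|)$ with $C$ independent of $\lambda$. The part of $\omega$ not covered by squares has vanishing measure. Write $\nabla_\xi=\sqrt h\,\nabla$. By equi-integrability, if $\lambda$ is large enough,
\begin{equation}\label{eq:wr}
\limsup_{n\to\infty}\int_\omega\big|\sym\nabla_\xi U_n+w_nM_n+\tfrac12\nabla_\xi w_n\otimes\nabla_\xi w_n-P_n\big|^2+|\nabla_\xi^2w_n|^2\dd x'\le C\eta\,.
\end{equation}
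For large $\lambda$ the fields $\hat d_n=(d_n[\pi_\lambda M_n])_{\sqrt h}$ also satisfy $\limsup_n\|\hat d_n-d_n[M_n]\|_{L^2(\Omega)}^2\le\eta$. The functions $U_n$, $w_n$, $\hat d_n$ and their $\xi$-derivatives are bounded uniformly in $n$.

\emph{Step 3 (The deformation).} Define
\[
z_n=(1-Kh)\tilde u_n+F_n\begin{pmatrix}h^{3/2}U_n\\ hw_n\end{pmatrix}.
\]
Then
\begin{align*}
\nabla z_n&=F_n\begin{pmatrix}\Id+h(\nabla X-K\Id+\nabla_\xi U_n)\\ \sqrt h\,(\nabla_\xi w_n)^T\end{pmatrix}+hw_n\nabla(F_ne_3)+O\big(h^2+h^{3/2}|\nabla F_n|\big)\,,\\
\pa_i\pa_jz_n&=\pa_jF_ne_i+(\nabla_\xi^2w_n)_{ij}F_ne_3+O\big(\sqrt h+\sqrt h\,|\nabla F_n|+h|\nabla^2F_n|\big)\,.
\end{align*}
By Step 1, $\nabla z_n-F_n'$ and $h\nabla^2z_n$ tend to zero uniformly. So the unit normal $\tilde b_n$ of $z_n$ is well defined, $\tilde b_n-F_ne_3\to0$ uniformly, and $|\nabla\tilde b_n|\le C|\nabla^2z_n|$. Moreover, up to errors which vanish in $L^2$,
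\begin{align*}
\frac{\nabla z_n^T\nabla z_n-\Id}{2h}&=\sym\nabla X-K\Id+\sym\nabla_\xi U_n+w_nM_n+\tfrac12\nabla_\xi w_n\otimes\nabla_\xi w_n\,,\\
\nabla z_n^T\nabla\tilde b_n&=M_n-\nabla_\xi^2w_n\,.
\end{align*}
Let
\[
y_n=z_n+hx_3\tilde b_n+h^2F_n\int_0^{x_3}\hat d_n(x',t)\dd t\,.
\]
Then $y_n\to u$ in $L^2$, and $\nabla_hy_n=(\nabla z_n|\tilde b_n)+h(x_3\nabla\tilde b_n|F_n\hat d_n)+o(h)$ uniformly. In particular $\dist(\nabla_hy_n,\SO)\to0$ uniformly. By the last formulas and \eqref{eq:wr}, the strain $E_n=(\nabla_hy_n^T\nabla_hy_n-\Id)/(2h)$ satisfies
\[
\limsup_{n\to\infty}\|E_n-G^*_n[M_n]\|_{L^2(\Omega)}^2\le C\eta\,.
\]
Frame indifference gives $W_n(x,\nabla_hy_n)=W_n(x,\sqrt{\Id+2hE_n})$, and $hE_n\to0$ uniformly. Hence
\[
\J_n(y_n,\omega)=\int_\Omega Q_n(x,E_n)\dd x+o(1)\le\int_\omega Q^b_n(M_n)\dd x'+C\sqrt\eta+o(1)\,,
\]
with $C$ independent of $\eta$. This proves the claim.
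\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
The upper bound in \eqref{eq:main} is Proposition~\ref{prop:ub} with $u_n=u$. For the lower bound we may pass to subsequences, since this changes neither $\overline Q$ nor $\mu$. Put $\bar c(x',\nu)=\overline Q(x',\nu\otimes\nu)$.

Fix $\nu_0\in S^1$ and a small $\vartheta>0$. Let $\psi\in C^\infty(S^1,[0,1])$ be even, equal to $1$ within distance $\vartheta$ of $\pm\nu_0$, and equal to $0$ beyond distance $2\vartheta$. Let $\zeta\in C^\infty(\R^2)$ be even, equal to $0$ near the origin and to $1$ for $|\xi|\ge1$. Let $f_n=c_n(\cdot,\nu_0)-\bar c(\cdot,\nu_0)$, extended by zero, and define $\varphi_n$ through its Fourier transform,
\[
\widehat{\varphi_n}(\xi)=\zeta(\xi)\,\frac{1-\psi(\xi/|\xi|)}{\mathrm i\,\xi\cdot\nu_0^\perp}\,\widehat{f_n}(\xi)\,.
\]
By Mikhlin's theorem, $\varphi_n\wto0$ in $W^{1,4}$. Let $r_n=f_n-\pa_{\nu_0^\perp}\varphi_n$. The function $f_n$ is the component of $Z_n$ along a unit vector. By \eqref{eq:H}, weak limit points of $r_n^2$ are at most $\int\psi^2\dd\mu_{x'}$, and those of $|\nabla\varphi_n|^2$ are at most $C\vartheta^{-2}$.

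Let $\mathcal D$ consist of the sequences $t\varphi$, with $\nu_0$ in a countable dense set and $\vartheta$, $t$ rational. On a diagonal subsequence they are all test sequences. With all coefficients evaluated at $\nu_0$, we have
\[
1+t\pa_{\nu_0^\perp}\varphi_n=t(c_n-r_n)+(1-t\bar c)\,,\qquad\frac{(c_n-r_n)^2}{c_n}\le c_n-2r_n+\frac{12}\alpha r_n^2\,.
\]
Since $r_n\wto0$, these relations and \eqref{eq:mlip} give, for a.e.~$x'$, all $\nu$ and bounded $t$,
\[
m_{t\varphi}(x',\nu)\le t^2\Big(\bar c(x',\nu_0)+\frac{12}\alpha\int\psi^2\dd\mu_{x'}\Big)+C|1-t\bar c(x',\nu_0)|+C\vartheta^{-2}|\nu-\nu_0|\,.
\]
Let first $\nu_0\to\nu$ and $t\to1/\bar c(x',\nu)$, and then $\vartheta\to0$. With $\bar c=\bar c(x',\nu)$ and $a=\frac{12}\alpha\mu_{x'}(\{\pm\nu\})$ we obtain
\[
\frac1{\inf_{\varphi\in\mathcal D}m_\varphi(x',\nu)}\ge\frac{\bar c^2}{\bar c+a}\ge\bar c-a\,.
\]
Proposition~\ref{prop:lb} now yields \eqref{eq:main}, and (i) follows.

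For (ii) assume $0\in\omega$, and fix $u\in\Iso(\omega)$ and $\lambda\in(0,1)$. Let $O_t$ be the rotation by the angle $t$. For small $(t,p)\in\R\times\R^2$ the map
\[
u_{\lambda,t,p}(x')=\lambda^{-1}u\big(\lambda(O_tx'+p)\big)
\]
belongs to $\Iso(\omega)$. These maps tend to $u$ in $H^2$ as $(\lambda,t,p)\to(1,0,0)$. Let $\Delta(t,p)$ be the integral containing $\mu$ in \eqref{eq:main}, evaluated at $u_{\lambda,t,p}$. Substituting $z=\lambda(O_tx'+p)$ for $p$, we find
\[
\iint\Delta(t,p)\dd p\dd t\le\int_\omega\int_\omega|\II_u(z)|^2\int_{-\pi}^{\pi}\mu_{x'}(\{\pm O_t^T\nu_u(z)\})\dd t\dd z\dd x'=0\,,
\]
because each $\mu_{x'}$ has at most countably many atoms. Hence the set $\{\K^-(\cdot,\omega)=\overline\J\}$ is dense. It is a $G_\delta$ set, because $\overline\J-\K^-(\cdot,\omega)$ is nonnegative and upper semicontinuous. \qed

\subsection{Proof of Theorem~\ref{thm:2}}
For $f\in L^\infty(\mathcal X)$ write $f^n(x')=f(T_{x'/\eps_n}\varpi)$. By the ergodic theorem, $f^n\wsto\E f$ almost surely; on the torus this holds for every $\varpi$. We use it for countably many $f$, none of which depends on $u$. Let $f_\sigma$ be the mollification of $f$ along the action at scale $\sigma$. Then $f_\sigma\to f$ in $L^2(\mathcal X)$ as $\sigma\to0$, and $f_\sigma$ has a bounded gradient $Df_\sigma$ along the action. Since $\sqrt{h_n}/\eps_n\to0$, the sequence $(f_\sigma^n)$ is coarse. Applying the ergodic theorem to $|f-f_\sigma|^2$ for rational $\sigma$, we see that $(f^n)$ is almost surely coarse. The same argument applies to $(Q_n)$.

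\emph{Lower bound.} Put $c_\nu=Q^b(\cdot,\nu\otimes\nu)$. Let $\phi$ run through the rational span of the functions $f_\sigma$, where $\sigma$ is rational and $f$ belongs to a countable $L^2$-dense set of bounded functions. Almost surely each $\varphi_n=\eps_n\phi^n$ is a test sequence, with
\[
m_\varphi(x',\nu)=\E\big[(1+D\phi\cdot\nu^\perp)^2/c_\nu\big]\,.
\]
This holds first for countably many dense directions, and then by continuity for all $\nu$. A function in $L^2(\mathcal X)$ is orthogonal to all $D\phi\cdot\nu^\perp$ exactly when it is $\mathcal F_\nu$-measurable. Therefore
\[
\inf_\varphi m_\varphi(x',\nu)=\min\big\{\E[g^2/c_\nu]\ :\ \E[g\,|\,\mathcal F_\nu]=1\big\}=\E[\hat c_\nu^{-1}]\,.
\]
The last equality follows from the conditional Cauchy--Schwarz inequality, with minimizer $g=c_\nu/\hat c_\nu$. Proposition~\ref{prop:lb} gives the lower bound.

\emph{Exceptional directions.} The conditional expectations with respect to the $\mathcal F_\nu$ are limits of ergodic averages, so they commute. For two non-parallel directions their product is $\E$, by ergodicity. Hence the mean-zero parts of the spaces $L^2(\mathcal F_\nu)$ are mutually orthogonal. By separability, $\mathcal F_\nu$ is trivial except for countably many non-parallel directions $\pm\nu_1,\pm\nu_2,\dots$ (cf.~\cite{PS71}). If the action is mixing, there are none. When $\mathcal F_\nu$ is trivial, $q(\nu)=\E c_\nu$.

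\emph{Upper bound.} Let $g_j=q(\nu_j)/\hat c_{\nu_j}$. Then $\E g_j=1$ and $\E[c_{\nu_j}g_j^2]=q(\nu_j)$, and almost surely $g_j^n$ depends only on $x'\cdot\nu_j$. For fixed $J$ put
\[
M_n=\II_u+\sum_{j\le J}(g_j^n-1)\,\kappa_u^{\nu_j}\,\nu_j\otimes\nu_j\,.
\]
This field is $\II_u$ multiplied by a uniformly bounded coarse scalar function, and $M_n\wto\II_u$. It is curl free by Lemma~\ref{lem:iso}(a). Let $A_J$ be the set where $\nu_u\in\{\pm\nu_1,\dots,\pm\nu_J\}$. Lemma~\ref{lem:iso}(c), Proposition~\ref{prop:ub} and the ergodic theorem give
\[
\K^+(u,\omega)\le\int_{A_J}q(\nu_u)|\II_u|^2\dd x'+\int_{\omega\setminus A_J}\E[Q^b](\II_u)\dd x'\,.
\]
As $J\to\infty$, the right-hand side tends to $\int_\omega q(\nu_u)|\II_u|^2\dd x'$ by dominated convergence. \qed

\section{Non-locality of $\Gamma$-closure}\label{sec:4}

We first determine the continuous part of the $\Gamma$-closure and then construct the non-local limits. Both proofs use the following identity. If $c$ is $1$-periodic and lies between two positive constants, and $a\ne0$, then
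\begin{equation}\label{eq:1d}
\inf_\phi\int_0^1\frac{(1+a\phi'(s))^2}{c(s)}\dd s=\Big(\int_0^1c\dd s\Big)^{-1},
\end{equation}
where $\phi$ runs through the $1$-periodic trigonometric polynomials with rational coefficients. Indeed, the functions $1+a\phi'$ are $L^2$-dense among the functions of mean one, and the optimal such function is $c/\int_0^1c$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\noindent\fbox{\em(i) $\Rightarrow$ (ii)} We have $Q^b_n=\sum_i\chi_{n,i}Q^{b,i}\wsto\sum_i\theta_iQ^{b,i}$. Theorem~\ref{thm:1}(ii), applied on a subsequence, shows that the formula in (ii) holds on a dense set. Both sides are continuous, so it holds everywhere.

\noindent\fbox{\em(i) $\Leftarrow$ (ii)} Place the origin outside $\bar\omega$ and let $\eps_n=h_n^{1/3}$. Put $\Theta_i=\theta_1+\dots+\theta_i$ and $\Theta_0=0$. Let $\tilde\chi_i(x',s)$ equal $1$ if the fractional part of $s$ lies in $[\Theta_{i-1}(x'),\Theta_i(x'))$, and $0$ otherwise. Define
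\[
\chi_{n,i}(x')=\tilde\chi_i(x',|x'|/\eps_n)\,.
\]
This sequence is coarse, and for every continuous $g$ which is $1$-periodic in $s$,
\[
\chi_{n,i}\,g(x',|x'|/\eps_n)\wsto\int_0^1\tilde\chi_i(x',s)g(x',s)\dd s\,.
\]
Both facts are clear if $\theta$ takes finitely many values. They follow in general because replacing $\theta$ by such a function at uniform distance $\eta$ changes $\chi_n$ on a set of measure $O(\eta)+o(1)$. In particular $\chi_n\wsto\theta$.

Take the test sequences $\varphi_n=\eps_n\phi(|x'|/\eps_n)$ with $\phi$ as in \eqref{eq:1d}. Applying \eqref{eq:1d} with $a=x'\cdot\nu^\perp/|x'|$, we get
\[
\frac1{\inf_\varphi m_\varphi(x',\nu)}=\sum_{i=1}^N\theta_i(x')Q^{b,i}(\nu\otimes\nu)\qquad\text{whenever }x'\cdot\nu^\perp\ne0\,.
\]
By Lemma~\ref{lem:iso}(b), this condition holds for $\nu=\nu_u(x')$ a.e.~on $\{\II_u\ne0\}$. Proposition~\ref{prop:lb} gives $\K^-(u,\omega)\ge\J(u)$ for every $u\in\Iso(\omega)$. Proposition~\ref{prop:ub} with $u_n=u$ gives $\K^+(u,\omega)\le\J(u)$.
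\end{proof}

In the next proof each strip is soft in one direction of bending. The soft directions merge in the limit, but so slowly that a ruling of the deformed plate can profit from only one strip.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
The mixtures \eqref{eq:tilt} are coarse for every choice of $(\delta_n)$. Put $c=a_1\chi+a_2(1-\chi)$ and note that $\II_{u_0}=e_1\otimes e_1$.

\emph{Step 1 (One strip).} Let $\delta_n\to0$ be arbitrary and $A\subset\omega_j$. The test sequence $\varphi=0$ has $m_\varphi=1/a_H$. Proposition~\ref{prop:lb}, applied on $A$, gives $\K^-(u_0,A)\ge a_H|A|$. With $\nu^n=(\cos j\delta_n,\sin j\delta_n)$, the fields
\[
M_n=\frac{a_H}{c(x'\cdot\nu^n/\eps_n)}\,\nu^n\otimes\nu^n
\]
are bounded and coarse, and they satisfy the assumptions of Lemma~\ref{lem:iso}(c) on $\omega$ with $u=u_0$. Proposition~\ref{prop:ub}, applied on $A$, gives $\K^+(u_0,A)\le a_H|A|$.

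\emph{Step 2 (Fixed angles).} Let now $\delta_n=\delta<\frac1{4N}$ be constant. Denote the corresponding functionals by $\J_n^\delta$ and $\K^-_\delta$, and put $\nu_j=(\cos j\delta,\sin j\delta)$. On $\omega_j$ we use the test sequences $\eps_n\phi(x'\cdot\nu_j/\eps_n)$. By \eqref{eq:1d}, $\inf_\varphi m_\varphi(x',\nu)$ equals $1/a_A$ for $\nu\ne\pm\nu_j$, and it equals $1/a_H$ for $\nu=\pm\nu_j$. Summing Proposition~\ref{prop:lb} over the strips, we get for every $u\in\Iso(\omega)$
\begin{equation}\label{eq:delta}
\K_\delta^-(u,\omega)\ge a_A\int_{\{\nu_u\ne\pm\nu_1,\dots,\pm\nu_N\}}\kappa_u^2\dd x'+\sum_{j=1}^N\int_\omega\big(a_A-(a_A-a_H)\one_{\omega_j}\big)(\kappa_u^{\nu_j})^2\dd x'\,.
\end{equation}
Let $\omega^\delta=(2N\delta,1-2N\delta)\times(0,1)$. Let $\Pi_j$ be the part of $\omega$ covered by the lines orthogonal to $\nu_j$ which meet $\omega^\delta$. These lines cross $\omega$ from bottom to top, and $\kappa_u^{\nu_j}$ is constant along them by Lemma~\ref{lem:iso}(a). Therefore
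\[
\int_{\Pi_j\cap\omega_j}(\kappa_u^{\nu_j})^2\dd x'=\frac1N\int_{\Pi_j}(\kappa_u^{\nu_j})^2\dd x'\,.
\]
The integrands in \eqref{eq:delta} are nonnegative, so we may restrict the $j$-th integral of the sum to $\Pi_j\supset\omega^\delta$. With $a_*=a_A-(a_A-a_H)/N$ this gives
\begin{equation}\label{eq:astar}
\K^-_\delta(u,\omega)\ge a_*\int_{\omega^\delta}|\nabla^2u|^2\dd x'\,.
\end{equation}

\emph{Step 3 (Diagonalization).} For integers $i>4N$ put
\[
s_i=\inf\Big\{a_*\int_{\omega^{1/i}}|\nabla^2u|^2\dd x'\ :\ u\in\Iso(\omega),\ \|u-u_0\|_{L^2}\le1/i\Big\}\,.
\]
By weak lower semicontinuity, $\liminf_is_i\ge a_*$. By Theorem~\ref{app:fjm} and \eqref{eq:astar}, there are increasing indices $n_k$ such that
\[
\inf\big\{\J_n^{1/k}(y,\omega)\ :\ \|y-u_0\|_{L^2(\Omega)}\le1/i\big\}\ge s_i-\frac1k\qquad\text{for all }n\ge n_k\text{ and }4N<i\le k\,.
\]
Set $\delta_n=1/k$ for $n_k\le n<n_{k+1}$. If $y_n\to u_0$, then $\liminf_n\J_n(y_n,\omega)\ge s_i$ for every $i$. Hence $\K^-(u_0,\omega)\ge a_*$.

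All these estimates persist on subsequences. A density would give $\omega$ the energy $\sum_ja_H|\omega_j|=a_H<a_*$, which is impossible. Finally, $\K^+(u_0,A)\le a_A|A|$ for every Lipschitz domain $A$, by Proposition~\ref{prop:ub}. Covering $\omega$ by the strips and by thin neighbourhoods of their interfaces therefore contradicts subadditivity.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thesection}{A}

\begin{theorem}[{\cite[Theorem 4.1]{FJM02}, \cite[Theorem 6]{FJM06}}]\label{app:fjm}
Let $\int_\Omega\dist^2(\nabla_{h_n}y_n,\SO)\dd x\le Ch_n^2$. There are $R_n:\omega\to\SO$ and $\tilde R_n\in H^1(\omega,\R^{3\times3})$ with
\[
\|\nabla_{h_n}y_n-R_n\|_{L^2(\Omega)}+\|R_n-\tilde R_n\|_{L^2(\omega)}\le Ch_n\,,\qquad\|\nabla\tilde R_n\|_{L^2(\omega)}\le C\,.
\]
If $(y_n)$ is bounded in $L^2$, then on a subsequence $y_n\to u\in\Iso(\omega)$ and $R_n\to(\nabla u|b)$ in $L^2$.
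\end{theorem}

\begin{theorem}[{Developability, \cite{Kir01,Pak04}; see also \cite[Section 2.1]{NO15}}]\label{app:dev}
Let $D$ be a disc and $u\in\Iso(D)$. Let $Z\subset D$ be the relatively closed set of points near which $\nabla u$ is not constant. Then $Z$ is a union of disjoint chords of $D$ on which $\nabla u$ is constant. Their direction can locally be chosen as a Lipschitz unit field $\tau$ on $Z$, and $\II_u\tau=0$ a.e.~on $Z$.
\end{theorem}

\begin{theorem}[\cite{Lit21}]\label{app:pfaff}
Let $\omega$ be simply connected, and let $\Gamma_1,\Gamma_2\in L^2(\omega,\R^{3\times3})$ be antisymmetric with $\pa_1\Gamma_2-\pa_2\Gamma_1+\Gamma_1\Gamma_2-\Gamma_2\Gamma_1=0$ in distributions. Then the system $\pa_iR=R\Gamma_i$, $i=1,2$, has a solution $R\in H^1(\omega,\SO)$, unique up to a constant rotation.
\end{theorem}

\begin{lemma}[{\cite{FMP98}; in this form \cite[Appendix]{BV}}]\label{app:equi}
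Let $z_n\wto z$ in $H^2(A)$ on a bounded smooth domain $A$. On a subsequence there are $\hat z_n\wto z$ in $H^2(A)$ such that $|\{\hat z_n\ne z_n\}|\to0$ and $|\nabla^2\hat z_n|^2$ is equi-integrable.
\end{lemma}

Hor\'ak, Lord and Peletier \cite{HLP06} used smoothed Yoshimura patterns to shorten a cylinder with an arbitrarily small ratio of energy to shortening. The next lemma is the version of this effect which we need. Recall $\mathcal E_M$ from \eqref{eq:EM}.

\begin{lemma}\label{app:wrinkle}
Let $\eta>0$, and let $\mathcal C$ be a compact set of pairs $(M,P)$ of symmetric $2\times2$ matrices with $\det M=0$ and $P$ positive definite. There are $L>0$ and a finite subset of $C_c^\infty((-L,L)^2,\R^2\times\R)$ which contains, for each $(M,P)\in\mathcal C$, a pair $(U,w)$ with
\begin{equation}\label{eq:att}
\fint_{(-L,L)^2}|\mathcal E_M(U,w)-P|^2+|\nabla^2w|^2\dd\xi<\eta\,.
\end{equation}
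\end{lemma}
\begin{proof}
\emph{Step 1 (Reductions).} Consider smooth $(U,w)$ on $\R^2$ which are bounded together with their first two derivatives. Call $(M,P)$ attainable if, for such pairs, the upper limit as $L\to\infty$ of the mean in \eqref{eq:att} can be made arbitrarily small. Cutting off in a boundary layer of width one then gives \eqref{eq:att} for all large $L$, on a neighbourhood of $(M,P)$ independent of $L$. By compactness it suffices to show that each pair in $\mathcal C$ is attainable.

For invertible $H$, the substitution $(H^TU(H\xi),\pm w(H\xi))$ shows that attainability passes from $(M,P)$ to $(\pm H^TMH,H^TPH)$. Adding a constant to $w$ adds a multiple of $M$ to $P$. Diagonalizing $M$ and $P$ simultaneously, we are left with the pairs $(0,\Id)$ and $(e_1\otimes e_1,e_2\otimes e_2)$.

For the first pair let $s=\xi_1/\lambda$, $t=\xi_2/\lambda^2$ and
\[
w=2\lambda\sin s+2\lambda^2\sin t\,,\qquad U=\big(-\tfrac\lambda2\sin2s,\ -\tfrac{\lambda^2}2\sin2t-4\lambda\sin s\cos t\big)\,.
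\]
Then $\mathcal E_0(U,w)-\Id$ and $\nabla^2w$ are $O(1/\lambda)$ as $\lambda\to\infty$. From now on $M=e_1\otimes e_1$.

\emph{Step 2 (The Yoshimura pattern).} In the variables
\begin{equation}\label{eq:vV}
v=w-\tfrac12\xi_1^2\,,\qquad V=U+\big(\xi_1w-\tfrac16\xi_1^3\big)e_1
\end{equation}
we have $\mathcal E_M(U,w)=\sym\nabla V+\frac12\nabla v\otimes\nabla v$. Triangulate the plane with the vertices $\{(i,j)\in\mathbb Z^2: i+j\text{ even}\}$ and the edge vectors $(2,0)$ and $(1,\pm1)$. Let $v$ and $V$ be the piecewise affine interpolants of $-\frac12\xi_1^2$ and $-\frac16\xi_1^3e_1$. If $\xi_1$ runs from $s$ to $s+a$ along an edge with vector $p$, then on the adjacent triangles
\[
p\cdot\mathcal E_M(U,w)p=-\tfrac a6\big((s+a)^3-s^3\big)+\tfrac18\big((s+a)^2-s^2\big)^2=-\tfrac{a^4}{24}\,.
\]
Hence $\mathcal E_M(U,w)=P_0:=\operatorname{diag}(-\frac16,\frac18)$ on every triangle. For a lattice vector $p$ with first component $a$,
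\[
v(\xi+p)=v(\xi)-a\xi_1-\tfrac{a^2}2\,,\qquad V(\xi+p)=V(\xi)+\big(av(\xi)-\tfrac{a^2}2\xi_1-\tfrac{a^3}6\big)e_1\,.
\]
By \eqref{eq:vV}, these relations say that $U$ and $w$ are periodic. They are preserved by mollification and by adding a periodic field to $V$.

\emph{Step 3 (Smoothing).} Replace $v$ and $V$ by $(v)_\delta$ and $(V)_\delta$. The strain becomes
\[
P_0-\tfrac12\big((\nabla v\otimes\nabla v)_\delta-(\nabla v)_\delta\otimes(\nabla v)_\delta\big)\,.
\]
The error is periodic, bounded uniformly in $\delta$, and supported within distance $\delta$ of the edges. Consider an edge with unit normal $m$ and signed distance $\sigma$. At distance more than $C\delta$ from the vertices, the error near this edge is $f(\sigma/\delta)\,m\otimes m$, where $f$ is smooth and supported in $[-1,1]$.

Let $k=\delta^{-1/3}$ and choose $F\in C_c^\infty(-k,k)$ with $|F|\le C$ and $|F'+f|\le C/k$. Along each edge add $\delta F(\sigma/\delta)m$ to $V$, cut off on the length scale $k\delta$ near the vertices so that the supports are disjoint. In one period the error is then $O(1/k)$ on a set of area $O(k\delta)$, it is $O(1)$ on a set of area $O(k^2\delta^2)$, and it vanishes elsewhere. Return to $(U,w)$ by \eqref{eq:vV} and add $\frac16$ to $w$. We obtain a smooth periodic pair with the mean values
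\[
\fint\big|\mathcal E_M(U,w)-\tfrac18e_2\otimes e_2\big|^2\le C\delta^{4/3}\,,\qquad\fint|\nabla^2w|^2\le C\delta^{-1}\,.
\]

\emph{Step 4 (Dilution).} Put $\vartheta=\delta^{7/6}$ and $\lambda^2=8/\vartheta$. Replace $(U,w)$ by $(\lambda^3U(\xi/\lambda),\lambda^2w(\xi/\lambda))$. This multiplies the strain by $\lambda^2$ and does not change the size of $\nabla^2w$. Let $\zeta(\xi_2)$ be smooth and $T$-periodic, equal to $1$ on $[0,\vartheta T]$ and to $0$ on $[\vartheta T+1,T-1]$, and bounded in $C^2$ independently of $T$. Its mean $\bar\zeta$ tends to $\vartheta$ as $T\to\infty$. Let $g(\xi_2)$ be periodic with $g'=(\bar\zeta-\zeta)/\vartheta$, and consider the pair $(\zeta U+ge_2,\zeta w)$.

Where $\zeta=0$, its strain is $(\bar\zeta/\vartheta)\,e_2\otimes e_2$. Where $\zeta=1$, its strain is the same matrix plus $\lambda^2$ times the error of Step 3. The transition layers have volume fraction $O(1/T)$. As $T\to\infty$, the limiting mean in \eqref{eq:att} with $P=e_2\otimes e_2$ is therefore at most
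\[
C\vartheta\big(\lambda^4\delta^{4/3}+\delta^{-1}\big)\le C\delta^{1/6}\,.
\]
Since $\delta$ is arbitrary, the pair $(e_1\otimes e_1,e_2\otimes e_2)$ is attainable.
\end{proof}

\end{document}
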